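\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Encoding subshifts through channels with sofic input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi:X\to Y$ be a factor code on a mixing sofic shift. We characterize the subshifts $Z$ with $h(Z)<h(Y)$ that admit a sliding block code $\psi:Z\to X$ with $\pi\circ\psi$ injective. This removes the finite type hypothesis from a theorem of MacDonald, and for $\pi$ the identity it is an embedding theorem for every mixing sofic target. The proof rests on a version of Krieger's theorem that holds for arbitrary sofic $X$. For sofic $Z$, we show that the existence of $\psi$ is decidable outside explicit cases of equal entropy, and that those cases contain the conjugacy problem for mixing shifts of finite type.
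\end{abstract}

\section{Introduction}

A sliding block code $\pi:X\to Y$ may be regarded as a channel that makes no random errors but can send different inputs to the same output. A subshift $Z$ of messages can be sent through it without ambiguity if there is a sliding block code $\psi:Z\to X$ such that $\pi\psi$ is injective. We call such a $\psi$ an \emph{encoding} of $Z$ through $\pi$. When $\pi$ is the identity, an encoding is an embedding, and Krieger \cite{Kr82} determined which subshifts embed in a mixing shift of finite type (SFT) of greater entropy. MacDonald \cite{Mac} extended his theorem to every channel whose input space $X$ is a mixing SFT.

This paper treats channels whose input space is only sofic. The new difficulty lies in Thomsen's \emph{derived shift} $\partial X$ \cite{Th}, the set of points of $X$ that contain no synchronizing word. We call a code $\kappa$ from a subshift $K\subset Z$ to $X$ \emph{attachable} if, roughly, the image of every stretch that a point of $Z$ spends near $K$ can be closed off at both ends by locally chosen synchronizing words (Definition \ref{attach}). Let $q_n$ count points of least period $n$. Let $R_n(\pi)$ be the set of points of least period $n$ in $Y$ that have a preimage of least period $n$ in $X\sm\partial X$.

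\begin{thm}\label{main}
Let $X$ be a mixing sofic shift, $\pi:X\to Y$ a factor code, and $Z$ a subshift with $h(Z)<h(Y)$. Then $Z$ has an encoding through $\pi$ if and only if there are a subshift $K\subset Z$, possibly empty, and an attachable code $\kappa:K\to\partial X$ such that $\pi\kappa$ is injective and
\begin{equation}\label{percond}
q_n(Z)-q_n(K)\le |R_n(\pi)\sm\pi\kappa(K)|\qquad\text{for all }n\ge1.
\end{equation}
\end{thm}

If $X$ is an SFT, then $\partial X$ and $K$ are empty, and we recover MacDonald's theorem.

\begin{thm}[Theorem 1.1 in \cite{Mac}]
For a factor code $\pi:X\to Y$ on a mixing SFT, a subshift $Z$ with $h(Z)<h(Y)$ has an encoding through $\pi$ if and only if $q_n(Z)\le|R_n(\pi)|$ for all $n$.
\end{thm}

If $\partial X$ is finite, there are finitely many pairs $(K,\kappa)$ to examine. For the even shift, $K$ is empty or a fixed point. In the second case, attachability says that the parity of the length of each long run of that point is the sum of two bits, one read near each end of the run.

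We deduce Theorem \ref{main} from a result that needs neither mixing nor irreducibility. To each word $w$ of a sofic shift $X$ we assign a \emph{capacity} $c(w)$, the growth rate of the number of outputs of words that can stand in for $w$ (Section \ref{ss-types}). Apart from $-\infty$, capacity takes finitely many values, the \emph{levels} of $\pi$. The points all of whose subwords have capacity at most $t$ form a sofic subshift $X_t$, and $h(\pi X_u)=u$ for every level $u$. An encoding $\psi$ must therefore satisfy $h(\psi^{-1}X_u)\le u$ for every level $u$. The next theorem says that above a given level, strict inequalities suffice. Write $P_N(Z)$ for the set of periodic points of least period less than $N$.

\begin{thm}\label{general}
Let $X$ be any sofic shift, $\pi:X\to Y$ a factor code, and $Z$ a subshift. Let $\theta:Z\to X$ be a sliding block code and let $t\ge0$ be such that $h(\theta^{-1}X_u)<u$ for every level $u>t$. Then there is an $N$ with the following property: if $\pi\theta$ is injective on $\theta^{-1}(X_t)\cup P_N(Z)$, then the restriction of $\theta$ to this set extends to an encoding of $Z$.

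For $t=h(Z)$, one $N$ serves for all $\theta$. With this $N$, the subshift $Z$ has an encoding if and only if there is a sliding block code $\theta:Z\to X$ with $\pi\theta$ injective on $\theta^{-1}(X_{h(Z)})\cup P_N(Z)$.
\end{thm}

When $Z$ is sofic, the identity code of $Z$ also has levels, which we call the levels of $Z$, and it defines subshifts $Z_t$ in the same way.

\begin{thm}\label{decide}
There is an algorithm that, given sofic shifts $Z,X$ and a factor code $\pi$ on $X$, decides whether $Z$ has an encoding through $\pi$, provided that no positive level of $Z$ is a level of $\pi$ and that at least one of $Z_0,X_0$ is finite.
\end{thm}

The proviso can itself be checked. It fails only when, for some $t$, the subshifts $Z_t$ and $X_t$ are both infinite and $h(Z_t)=h(\pi X_t)=t$.

\begin{cor}\label{finite}
For irreducible sofic $X$ with $\partial X$ finite, a factor code $\pi:X\to Y$, and sofic $Z$ with $h(Z)<h(Y)$, it is decidable whether $Z$ has an encoding through $\pi$.
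\end{cor}

One would like to drop the proviso, and to replace $K$ in Theorem \ref{main} by numerical conditions on $Z$. The following proposition limits both hopes, even when $\pi$ is the identity.

\begin{prop}\label{hard}
Let $W$ be a mixing SFT with $q_n(W)>0$. One can construct a mixing sofic shift $X$ with $h(X)>h(W)$ such that a mixing SFT $Z$ with $h(Z)=h(W)$ and $q_n(Z)>0$ embeds in $X$ if and only if $Z$ is conjugate to $W$.
\end{prop}

There are shift equivalent mixing SFTs that are not conjugate \cite{KR}. So the entropy and periodic point counts of $Z$, and even its shift equivalence class, do not determine whether it embeds in a mixing sofic shift of greater entropy. Moreover, an algorithm without the proviso would decide conjugacy of mixing SFTs, which is an open problem (see \cite{Je}). We do not settle decidability when a positive level is shared. Nor do we settle it when $Z_0$ and $X_0$ are both infinite, a case that contains the embedding problem for countable sofic shifts (see \cite{ST14} for rank two).

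The proof of Theorem \ref{general} runs as follows. As in \cite{Kr82,Bo}, markers cut a point $z$ into moderate blocks and long periodic blocks. Where $\theta(z)$ has capacity at most $t$, we leave it alone. Elsewhere we replace blocks of $\theta(z)$ by words that can stand in for them, chosen so that their outputs describe $z$. The decoder finds these words by means of \emph{stamps}, a device taken from \cite{Mac}. We need many stamps, since the words may lie in different parts of a reducible shift. Section \ref{sec-code} gives the construction and Section \ref{sec-count} the estimates. The remaining results are proved in Section \ref{sec-rest}.

Marcus, Meyerovitch, Thomsen and Wu \cite{MMTW} extended MacDonald's theorem to irreducible SFTs $X$ and to equal entropy. For embeddings into sofic shifts, Boyle \cite{Bo} gave sufficient conditions, Thomsen \cite[Theorem 8.6]{Th} gave a characterization for a class of sources that includes the mixing SFTs, and Krieger \cite{Kr25} found sofic targets for which his original conditions suffice. The closest result to ours is due to Marcus, Meyerovitch and Wu \cite{MMW}. They characterize the subshifts that embed in a near Markov shift, and prove that proper embeddability is decidable for irreducible sofic sources. Near Markov shifts have finite derived shift, so Corollary \ref{finite} contains their decidability theorem. It also covers targets that are not even of almost finite type, such as the shift on $\{0,1,2\}$ in which all the words $20^n2$ are forbidden. Finally, the use of pumping in the syntactic semigroup to bound the window of a code comes from Krieger \cite{Kr11} and Salo and T\"orm\"a \cite{ST15}, who used it to decide the existence of homomorphisms, factor codes and sections.

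\section{Conventions and background}

\subsection{Subshifts and synchronizing words}

We follow the terminology of \cite{LM}, and abbreviate ``sliding block code'' to ``code''. The language of $X$ is $\cB(X)$, and $\cB_n(X)$ is its set of words of length $n$. A finite or infinite sequence is \emph{allowed} in $X$ if all its subwords lie in $\cB(X)$. A word is \emph{primitive} if it is not a proper power. We put $h(\emptyset)=-\infty$. Throughout, $X$ is sofic, and after passing to a higher block presentation we assume that $\pi$ is a $1$-block code.

A word $w\in\cB(X)$ is \emph{synchronizing} if $awb\in\cB(X)$ whenever $aw,wb\in\cB(X)$. Every irreducible sofic shift has such words, and a word of $X$ that contains one is itself synchronizing. A \emph{visit} of $z\in Z$ to a set $U\subset Z$ is a maximal interval of integers $i$ with $\sigma^iz\in U$.

\begin{defn}\label{attach}
Let $K\subset Z$ be a subshift and $\kappa:K\to X$ a code. Fix a block map for $\kappa$; it defines $\kappa(z)_i$ whenever $\sigma^iz$ is close enough to $K$. We call $\kappa$ \emph{attachable} if $K$ has arbitrarily small clopen neighbourhoods $U$ in $Z$ with the following property. There are locally constant functions $\alpha,\beta$ from $Z$ to the synchronizing words of $X$ such that
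\[
\alpha(\sigma^az)\,\kappa(z)_{[a,b)}\,\beta(\sigma^bz)
\]
is allowed in $X$ for every $z\in Z$ and every visit $[a,b)$ of $z$ to $U$. Visits may be infinite, and the factor at an infinite end is omitted.
\end{defn}

We will use the following standard fact.

\begin{lemma}\label{factorial}
Let $\cF$ be a set of words closed under taking subwords, let $S$ be the subshift of points all of whose subwords lie in $\cF$, and let $a>\max\{h(S),0\}$. Then $\cF$ has at most $e^{an}$ words of length $n$, for all large $n$.
\end{lemma}

\begin{proof}
Choose $j$ with $|\cB_j(S)|<e^{aj}$. By compactness, in a word of $\cF$, all subwords of length $j$ farther than some fixed distance from the ends lie in $\cB_j(S)$. Hence $\cF$ has $O(|\cB_j(S)|^{n/j})$ words of length $n$.
\end{proof}

\subsection{Types and capacities}\label{ss-types}

Nonempty words $v,w$ are \emph{interchangeable} in $X$ if $avb\in\cB(X)\Leftrightarrow awb\in\cB(X)$ for all words $a,b$. This is the syntactic congruence. As $X$ is sofic, it has finitely many classes, each a regular language. If disjoint subwords of a point of $X$ are replaced by interchangeable words, the result lies in $X$. The \emph{capacity} of $w\in\cB(X)$ is
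\[
c(w)=\lim_{j\to\infty}\frac1{j!}\log\bigl|\{\pi(v): v\text{ is interchangeable with }w,\ |v|=|w|+j!\}\bigr|.
\]
Given $M\ge1$, write $v\approx w$ if $v,w$ are interchangeable and $|v|\equiv|w|\pmod M$. The classes of $\approx$ in $\cB(X)$ are called \emph{types}. An integer is \emph{compatible} with a type if it is congruent modulo $M$ to the lengths of its words.

\begin{lemma}\label{types}
There is an $M$, which may be replaced by any multiple, such that the following hold for some integer $A\ge1$.
\begin{enumerate}[label=(\roman*)]
\item The limit $c(w)$ exists and depends only on the type $s$ of $w$. If $s$ is finite then $c(s)=-\infty$. Otherwise $c(s)\ge0$ and $e^{c(s)}$ is algebraic.
\item If $s$ is infinite and $n\ge A$ is compatible with $s$, then $\pi(s)$ contains at least $e^{c(s)n}/A$ words of length $n$. If $c(s)>0$, it contains at least that many primitive words of length $n$.
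\item If $s$ is infinite and $n\ge0$, at most $A(n+1)^Ae^{c(s)n}$ words of length $n$ occur in words of $\pi(s)$.
\item Every word of $X$ of length at least $A$ has the form $w_1w_2w_3$ with $w_2$ nonempty and $w_1w_2\approx w_1$. In particular its type is infinite.
\end{enumerate}
All these data can be computed from $\pi$ and a presentation of $X$.
\end{lemma}

We prove Lemma \ref{types} in Section \ref{ss-growth}, and fix $M$ and $A$ from now on. The definition gives $c(awb)\ge c(w)$ whenever $awb\in\cB(X)$. So the regular language $\{w:c(w)\le t\}$ is closed under subwords, and it defines the sofic shift $X_t$. If $u$ is a level, the image of $\{w:c(w)\le u\}$ under $\pi$ has growth rate $u$. By compactness the subshift of this image is $\pi X_u$, and Lemma \ref{factorial} gives $h(\pi X_u)=u$.

Since $\approx$ is a congruence of finite index, there is an $\omega\ge2$ such that $w^{2\omega}\approx w^\omega$ for all $w$. Then $M$ divides $\omega|w|$, and $w^{j+\omega}\approx w^j$ for $j\ge\omega$. If $w^\infty\in X$, each of its subwords lies in some $w^{j\omega}$, so
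\begin{equation}\label{percap}
c(w^{\omega+1})=c(w^\omega)=\max\{c(v):v\text{ is a subword of }w^\infty\}.
\end{equation}

\begin{lemma}\label{sync}
If $X$ is irreducible, every synchronizing word has capacity $h(Y)$. Hence $X_t\subset\partial X$ for $t<h(Y)$.
\end{lemma}

\begin{proof}
Let $w$ be synchronizing. There is a $g$ such that every $v\in\cB(X)$ lies in a word $wavbw\in\cB(X)$ with $|a|,|b|\le g$. So for each $n$ there are at least $|\cB_n(Y)|/(g+1)^2$ words $f=avbw$ with $wf\in\cB(X)$, with distinct images and a common length $m\le n+2g+|w|$. Any word $wf_1\cdots f_j$ made from them is interchangeable with $w$. Thus $c(w)\ge m^{-1}\log(|\cB_n(Y)|/(g+1)^2)$, and we let $n\to\infty$. The reverse inequality is clear.
\end{proof}

\subsection{Markers}

Given a clopen set $F\subset Z$, call $i$ a \emph{cut} of $z$ if $\sigma^iz\in F$. The cuts divide $\Z$ into finite or infinite intervals $[a,b)$, the \emph{cells} of $z$. The next lemma is Krieger's marker lemma \cite[Lemma 2]{Kr82} with a small adjustment that gives (iii).

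\begin{lemma}\label{cuts}
Let $\cF\subset\cB(Z)$ be closed under subwords, let $\ell\ge1$, and let $L\ge10\ell$. There is a clopen set $F$ such that, for every $z\in Z$:
\begin{enumerate}[label=(\roman*)]
\item every cell has length at least $L/2$, and $z$ has no cuts if and only if $z\in P_L(Z)$;
\item if a cell has length greater than $3L$, a unique $p\in P_L(Z)$ agrees with $z$ on the cell and on $L$ further coordinates at each end (we say that the cell \emph{follows} $p$);
\item a subword of $z$ of length $2\ell+1$ lies in $\cF$ if every cell it meets is finite and carries a word of $\cF$.
\end{enumerate}
If $Z$ is sofic and $\cF$ is regular, then $F$ can be computed.
\end{lemma}

\begin{proof}
Let $V$ be the clopen set of points that agree on $[-3L,3L]$ with no point of $P_L(Z)$. Write $V$ as a union of cylinders $V_1,\dots,V_m$, each disjoint from its first $L-1$ shifts. Put $E_0=\emptyset$ and $E_j=E_{j-1}\cup(V_j\sm\bigcup_{|i|<L}\sigma^iE_{j-1})$, and call $a$ a marker of $z$ if $\sigma^az\in E_m$. Markers are at least $L$ apart, and points of $P_L(Z)$ have none. If no marker is at distance less than $L$ from $i$, then $\sigma^iz\notin V$.

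Two points of $P_L(Z)$ that agree on $2L$ consecutive coordinates are equal. So if $a<b$ are consecutive markers (or $\pm\infty$) with $b-a\ge2L$, a single $p\in P_L(Z)$ agrees with $z$ on $[a-2L,b+2L]$.

For each marker $a$, put a cut at $a$ if $z_{[a-2\ell,a+2\ell]}\in\cF$, and at $a-2\ell$ otherwise. Then (i) and (ii) hold. In (iii) we may assume that the subword meets two cells, separated by the cut coming from a marker $a$. If this cut were at $a-2\ell$, the cell to its right would contain a word outside $\cF$. So the cut is at $a$, and the subword lies within $z_{[a-2\ell,a+2\ell]}\in\cF$.
\end{proof}

\section{Coding}\label{sec-code}

In Sections \ref{ss-records} and \ref{ss-stamps} we prove the following form of Theorem \ref{general}, in which $N$ is explicit. In Section \ref{ss-attach} we deduce Theorem \ref{main}.

\begin{thm}\label{perturb}
Let $\theta:Z\to X$ be a code, $t\ge0$ and $N\ge1$. Write $Z(u)=\theta^{-1}(X_u)$ and $K=Z(t)\cup P_N(Z)$. Suppose that:
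\begin{enumerate}[label=(\alph*)]
\item $h(Z(u))<u$ for every level $u>t$;
\item for every type $s$ with $c(s)>t$ and every compatible $n\ge N$, the set $\pi(s)$ contains at least $q_n(Z(c(s)))$ primitive words of length $n$;
\item $\pi\theta$ is injective on $K$.
\end{enumerate}
Then $\theta|_K$ extends to an encoding of $Z$ through $\pi$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{general}]
By Lemma \ref{types}(ii), (a) implies (b) for all large $N$. If $t=h(Z)$, then (a) always holds, and the bound $q_n(Z(u))\le q_n(Z)$ gives an $N$ independent of $\theta$. For the necessity in the last assertion, take $\theta$ to be an encoding.
\end{proof}

\subsection{Cells and records}\label{ss-records}

Assume the hypotheses of Theorem \ref{perturb}, and recode $Z$ so that $\theta$ is a $1$-block code. We may assume that some level exceeds $t$, since otherwise $K=Z$.

Call $v\in\cB(Z)$ \emph{poor} if $c(\theta(v))\le t$, and \emph{rich} otherwise. Call $v$ \emph{tame} if it is poor or occurs in a point of $P_N(Z)$. A point lies in $K$ exactly when all its subwords are tame. By (c) and compactness, there is an $\ell\ge1$ such that
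\begin{equation}\label{decode}
\text{tame words of length $2\ell+1$ with the same image under $\pi\theta$ have the same central symbol.}
\end{equation}
By (a), choose $\delta>0$ with $\max\{h(Z(u)),0\}<u-2\delta$ for every level $u>t$. Lemma \ref{factorial} shows that, for these $u$ and all large $n$,
\begin{equation}\label{few}
|\{v\in\cB_n(Z):c(\theta(v))\le u\}|\le e^{(u-2\delta)n},\qquad
|\{v\in\cB_n(Z):v\text{ is tame}\}|\le e^{(u-2\delta)n}.
\end{equation}

Let $L>N$ be large, and apply Lemma \ref{cuts} with $\cF$ the set of poor words. Choose a \emph{base point} $p$ in each orbit in $P_L(Z)\sm K$. If $p$ has least period $n$, let $v_p=p_{[0,n)}$ and let $s_p$ be the type of $\theta(v_p)^{\omega+1}$. Then $N\le n<L$, and $n$ is compatible with $s_p$. By \eqref{percap}, the word $v_p^\omega$ is rich, $c(s_p)>t$, and $p\in Z(c(s_p))$.

Put $D=3\omega+2$. Call a cell \emph{short} if its length is at most $DL$, and \emph{long} otherwise. Given $z\in Z$, we divide $\Z$ into intervals of three kinds.
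\begin{itemize}
\item A short cell carrying a poor word is \emph{kept}. So is a long cell that follows a point of $K$.
\item A short cell carrying a rich word is a \emph{data interval}.
\item Any other cell is long and follows a shift of a base point $p$, so it is tiled by copies of $v_p$. At each finite end, remove the shortest interval of length at least $\omega L$ whose inner end lies between two tiles. This interval has length less than $(\omega+1)L$ and contains $v_p^\omega$. We make it a data interval. The rest of the cell is a \emph{periodic interval}, and carries $v_p^j$ with $\omega\le j\le\infty$.
\end{itemize}
All these intervals have length at least $L/2$. A periodic interval is bordered by a data interval at each finite end. By Lemma \ref{cuts}(ii) and (iii),
\begin{equation}\label{window}
\text{a subword of $z$ of length $2\ell+1$ that meets only kept intervals is tame.}
\end{equation}

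A \emph{shape} is a pair $(s,n)$, where $s$ is a type with $c(s)>t$, and $n\in[L/2,DL]$ is compatible with $s$. A data interval $I$ has shape $(s,|I|)$, where $s$ is the type of $\theta(z_I)$. The \emph{record} of $I$ consists of the word that $z$ carries on $I$ and on $\ell$ further coordinates at each end, together with two integers, one for each side. The integer is the least period of $p$ if a periodic interval lies on that side, and $0$ otherwise. The record determines $z$ on any adjacent periodic interval, since $I$ then contains a full period. If $\cA$ is the alphabet of $Z$, then by \eqref{few} the number of records of shape $(s,n)$ is, for large $L$, at most
\begin{equation}\label{records}
|\cA|^{2\ell}L^2e^{(c(s)-2\delta)n}\le e^{(c(s)-\delta)n}.
\end{equation}

\subsection{Stamps}\label{ss-stamps}

The next proposition supplies the words that replace $\theta(z)$ on data intervals and periodic intervals. Its proof is in Section \ref{ss-book}.

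\begin{prop}\label{book}
For all large $L$, there exist an integer $1\le k\le L/16$ and
\begin{itemize}
\item for each shape $(s,n)$, a word $\mu_{s,n}$ of length $4k$, called a \emph{stamp}, and a set $\cC_{s,n}\subset\pi(s)$ of at least $e^{(c(s)-\delta)n}$ words of length $n$, all beginning with $\mu_{s,n}$;
\item for each base point $p$, a primitive word $y_p\in\pi(s_p)$ of length $|v_p|$;
\end{itemize}
with the following properties, where $\Sigma$ is the set of subwords of length $k$ of the stamps.
\begin{enumerate}[label=(\arabic*)]
\item Each word of $\Sigma$ occurs in $\mu_{s,n}$ for only one shape, and at only one position.
\item No word of $\Sigma$ is the image under $\pi\theta$ of a tame word.
\item No word of $\Sigma$ occurs in a word of $\cC_{s,n}$ after its first $4k$ symbols are deleted.
\item If $|y_p|>k$, no word of $\Sigma$ occurs in $y_p^\infty$.
\item The points $y_p^\infty$ lie in distinct orbits, and none lies in $\pi\theta(K)$.
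\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{perturb}]
By \eqref{records}, we can assign to the records of shape $(s,n)$ words of type $s$ whose images under $\pi$ are distinct elements of $\cC_{s,n}$. For each base point $p$, choose $w_p\in s_p$ with $\pi(w_p)=y_p$. Define $\psi(z)$ as follows. On kept intervals it agrees with $\theta(z)$. On a data interval it is the word assigned to the record. On a periodic interval, each tile $v_p$ is replaced by $w_p$.

For $j\ge\omega$ we have $w_p^j\approx\theta(v_p)^{(\omega+1)j}\approx\theta(v_p)^j$. Grouping the tiles of an infinite periodic interval $\omega$ at a time, we see that $\psi(z)$ comes from $\theta(z)$ by replacing disjoint subwords by interchangeable ones. So $\psi(z)\in X$. The rule commutes with the shift. It is local, because cuts are determined locally and the point followed by a long cell can be read within distance $L$ of any coordinate of the cell. Thus $\psi$ is a code. If $z\in K$, then every cell of $z$ is kept, by \eqref{percap} and Lemma \ref{cuts}(i), so $\psi(z)=\theta(z)$.

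Let $y=\pi\psi(z)$. We claim that stamps occur in $y$ only at the beginnings of data intervals. Split each data interval into its first $4k$ coordinates and a remainder. Together with the kept and periodic intervals, this partitions $\Z$ into segments of length at least $4k$. An occurrence of a stamp therefore shares at least $2k$ consecutive coordinates with one segment. This segment is not kept, by (2). It is not a remainder, by (3), or periodic with period greater than $k$, by (4). It is not periodic with period at most $k$, since the stamp would then contain the same word of length $k$ twice. So the segment carries a stamp, and by (1) it coincides with the occurrence. This proves the claim. Hence $y$ determines the data intervals, their shapes and their records.

Now suppose that $\pi\psi(z)=\pi\psi(z')=y$, and that $y$ contains a stamp. Then $z$ and $z'$ have the same data intervals and records. So they have the same periodic intervals and agree on them, and they agree within distance $\ell$ of every data interval. For any other coordinate $i$, the window $[i-\ell,i+\ell]$ meets only kept intervals, for both points. So $z_i=z'_i$ by \eqref{window} and \eqref{decode}.

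If $y$ contains no stamp, then each of $z,z'$ either has only kept cells or is a shift of a base point. If both have only kept cells, they are equal by \eqref{window} and \eqref{decode}. If both are shifts of base points, they are equal by (5) and the primitivity of the words $y_p$. Finally, suppose that $z$ has only kept cells and $z'$ is a shift of a base point of least period $n<L$. Then $\sigma^nz$ also has only kept cells and has image $y$, so $\sigma^nz=z$. Thus $z$ has a single cell, and as this cell is kept, $z\in K$. This contradicts (5).
\end{proof}

\subsection{Attaching along the derived shift}\label{ss-attach}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Necessity.} Let $\psi$ be an encoding, $K=\psi^{-1}(\partial X)$ and $\kappa=\psi|_K$. The map $\pi\psi$ sends the points of least period $n$ in $Z\sm K$ injectively into $R_n(\pi)\sm\pi\kappa(K)$, which gives \eqref{percond}.

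Let $U_0$ be a clopen neighbourhood of $K$, small enough that $\kappa(z)_0=\psi(z)_0$ on $U_0$. By compactness there is a $j$ such that $\psi(z)_{[-j,j]}$ is synchronizing for all $z\notin U_0$. Put $U=\bigcap_{|i|\le j}\sigma^iU_0$. If $[a,b)$ is a visit of $z$ to $U$, then $\sigma^{a-j-1}z\notin U_0$ if $a$ is finite, and $\sigma^{b+j}z\notin U_0$ if $b$ is finite. So we can take $\alpha(z)=\psi(z)_{[-2j-1,0)}$ and $\beta(z)=\psi(z)_{[0,2j]}$ whenever these words are synchronizing, and a fixed synchronizing word otherwise. Thus $\kappa$ is attachable.

\emph{Sufficiency.} Take $N$ from Theorem \ref{general} with $t=h(Z)$, and put $E=P_N(Z)\sm K$. By \eqref{percond} there is a shift-commuting map $\lambda$ from the periodic points of $Z\sm K$ to $X\sm\partial X$ such that $\pi\lambda$ is injective and its image misses $\pi\kappa(K)$. Take $U,\alpha,\beta$ as in Definition \ref{attach} and put $K_U=\bigcap_i\sigma^iU$. The block map of $\kappa$ defines a code $K_U\to X$. We take $U$ so small that $\pi\kappa$ is injective on $K_U$, that $K_U$ misses $E$, and that $\pi\kappa(K_U)$ misses $\pi\lambda(E)$. This is possible because $E$ is finite and the inverse of $\pi\kappa|_K$ is given by a block map. We will construct a code $\theta:Z\to X$ with
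\begin{equation}\label{goal}
\theta=\kappa\text{ on }K_U,\qquad\theta=\lambda\text{ on }E,\qquad\theta^{-1}(\partial X)\subset K_U.
\end{equation}
Then $\pi\theta$ is injective on $K_U\cup E$. By Lemma \ref{sync} this set contains $\theta^{-1}(X_{h(Z)})\cup P_N(Z)$, so Theorem \ref{general} gives an encoding.

Fix a synchronizing word $m$ with $mm\in\cB(X)$, and a representative of each class of interchangeable words. Let $g$ bound the lengths of these words, and be so large that any two words of $X$ can be joined by a word of any length at least $g$. Apply Lemma \ref{cuts} with $\cF=\cB(Z)$ and $\ell=1$, taking $L\ge\max\{N,6g,10\}$ so large that membership in $U$ depends only on the coordinates in $[-L,L]$. Choose $G$ so that every subword of length $G$ of $\lambda(p)$ is synchronizing, for every $p\in P_L(Z)\sm K$. In this proof a cell is \emph{long} if its length exceeds $3L+G$.

Call a cell \emph{inner} if $\sigma^iz\in U$ for all its coordinates $i$, and \emph{outer} otherwise. A long outer cell follows a point $p\notin K_U$, and among any $L$ consecutive coordinates of it there is one with $\sigma^iz\notin U$. To the left end $a$ of an outer cell we assign a synchronizing word $\gamma$. If the preceding cell is outer, then $\gamma=m$. Otherwise, let $b_0\ge a$ be the first coordinate with $\sigma^{b_0}z\notin U$, and let $\gamma$ be the representative of $\kappa(z)_{[a,b_0)}\beta(\sigma^{b_0}z)$. In the same way, using $\alpha$, we assign a synchronizing word $\gamma'$ to the right end. Both words are determined locally.

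On inner cells, let $\theta(z)$ agree with $\kappa(z)$. Fill an outer cell that is not long with a word $\gamma f\gamma'\in\cB(X)$ depending only on $\gamma$, $\gamma'$ and the length. Fill a long outer cell $[a,b)$ that follows $p$ with
\[
\gamma f\,\lambda(p)_{[a+L,b-L)}\,f'\gamma',
\]
omitting the terms at an infinite end. Here $f$ has length $L-|\gamma|$ and joins $\gamma$ to the first $G$ symbols of the middle factor, on which it depends along with $\gamma$; the word $f'$ is chosen symmetrically. The sequence is allowed because the first and last $G$ symbols of the middle factor are synchronizing.

The point $\theta(z)$ is covered by the fillings of the outer cells, the words $mm$ across cuts between outer cells, and the sequences $\gamma'\kappa(z)_J\gamma$, where $J$ is a maximal run of inner cells. The last are allowed by attachability. Consecutive members of this cover overlap in a synchronizing word, so $\theta(z)\in X$. The rule is local and commutes with the shift. If $z$ has an outer cell then $\theta(z)\notin\partial X$, and otherwise $z\in K_U$. A point of $E$ has a single cell, which is outer. So \eqref{goal} holds.
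\end{proof}

\section{Counting}\label{sec-count}

\subsection{Growth of types}\label{ss-growth}

\begin{proof}[Proof of Lemma \ref{types}]
For each class of interchangeable words in $\cB(X)$, take a deterministic automaton accepting its image under $\pi$. Let $M$ be a common multiple of the periods of all strongly connected components, in all these automata, that contain a cycle. Given a type $s$, run the corresponding automaton together with a counter of length modulo $M$, and delete the states that lie on no accepting path. The result is a deterministic automaton for $\pi(s)$, in which every component with a cycle has period exactly $M$.

If there is no cycle, then $s$ is finite and $c(s)=-\infty$. Otherwise let $e^c\ge1$ be the largest spectral radius of a component. The number of paths of length $n$ is at most a polynomial in $n$ times $e^{cn}$, which gives the bound in (iii). By the Perron--Frobenius theorem, at a state of a component of spectral radius $e^c$ there are at least a constant times $e^{cjM}$ closed paths of length $jM$, for all large $j$. Inserting them in a fixed accepting path gives the first bound in (ii). The two bounds show that $c(s)=c$, which proves (i).

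A word of length $n$ that is not primitive is determined by a prefix of length at most $n/2$. By (iii), $\pi(s)$ has $e^{cn/2+o(n)}$ such words at most, so the second bound in (ii) holds after increasing $A$. For (iv), take $A$ larger than the number of types, so that two prefixes of the word have the same type. All the constants in these estimates can be computed from the automata.
\end{proof}

\subsection{Stamps and periodic words}\label{ss-book}

\begin{proof}[Proof of Proposition \ref{book}]
Put $k=\lfloor\delta L/(16h(Y))\rfloor$. Since $h(Y)>2\delta$, we have $k\le L/16$. There are $O(L)$ shapes, so $|\Sigma|=O(L^2)$ at every stage. All terms $o(L)$ below are uniform. We use the following consequence of Lemma \ref{types}(iii).
\begin{quote}
$(*)$ Suppose that the members of a set of words of length $n\le DL$ in $\pi(s)$ are determined by their symbols outside a fixed set of $m$ coordinates, which forms at most two intervals. Then the set has at most $e^{c(s)(n-m)+o(L)}$ members.
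\end{quote}

We choose the stamps one shape at a time. Fix a shape $(s,n)$ and write $c=c(s)$. Call a word of length $n$ in $\pi(s)$ \emph{bad} if some subword of length $k$ within its first $4k$ symbols also occurs at an earlier position, or occurs in a stamp already chosen, or is the image of a tame word. By $(*)$, each of the first two possibilities accounts for at most $e^{c(n-k)+o(L)}$ words. (In the first, the later occurrence is determined, one symbol at a time, by what precedes it.) By $(*)$ and \eqref{few}, the third accounts for at most $e^{(c-2\delta)k+c(n-k)+o(L)}$ words. Since $k$ is proportional to $L$, and $\pi(s)$ has at least $e^{cn}/A$ words of length $n$, at least half of them are not bad.

These words have at most $e^{4kc+o(L)}$ prefixes of length $4k$. So one prefix is shared by at least $e^{c(n-4k)-o(L)}$ of them, and we take it as $\mu_{s,n}$. This gives (1) and (2).

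When all stamps have been chosen, let $\cC_{s,n}$ consist of the words of length $n$ in $\pi(s)$ that begin with $\mu_{s,n}$ and satisfy (3). By $(*)$, condition (3) excludes at most $e^{c(n-5k)+o(L)}$ words. As $4kc\le\delta L/4\le\delta n/2$, we get
\[
|\cC_{s,n}|\ge e^{c(n-4k)-o(L)}\ge e^{(c-\delta)n}.
\]

It remains to choose the words $y_p$. Fix $n$ with $N\le n<L$, and treat the base points of least period $n$ in order of nondecreasing $c(s_p)$. Consider $p$ and put $c=c(s_p)$. To satisfy (5), the point $y_p^\infty$ must avoid the orbits already chosen and the points of least period $n$ in $\pi\theta(K)$. By (c), and since $n\ge N$, the latter are the images of the points of least period $n$ in $Z(t)$. So the points to be avoided correspond to points of least period $n$ in $Z(c)$ outside the orbit of $p$, and there are fewer than $q_n(Z(c))$ of them. If $n\le k$, hypothesis (b) provides $y_p$.

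If $n>k$, then $\pi(s_p)$ contains at least $e^{cn}/A$ primitive words of length $n$. By \eqref{few}, condition (5) excludes at most $e^{(c-2\delta)n}$ of them. An occurrence of a word of $\Sigma$ in $y_p^\infty$ prescribes $k$ coordinates of $y_p$, forming at most two intervals. So by $(*)$, condition (4) excludes at most $e^{c(n-k)+o(L)}$ words. For large $L$ a choice remains.
\end{proof}

\section{Proofs of Theorem \ref{decide}, Corollary \ref{finite} and Proposition \ref{hard}}\label{sec-rest}

For Theorem \ref{decide}, we show that an encoding with an unknown window yields a code with a computable window that satisfies the hypotheses of Theorem \ref{perturb}. The new code need not be injective.

\begin{proof}[Proof of Theorem \ref{decide}]
\emph{Constants.} Write $c'$ for capacity with respect to the identity code of $Z$, and $\cA$ for the alphabet of $Z$. Choose $M,A,\omega$ that serve for both this code and $\pi$. Fix one of $Z_0,X_0$ that is finite, and let $M$ be a multiple of the periods of its points. Put $\cF=\{v\in\cB(Z):c'(v)\le0\}$. If we fixed $Z_0$, find $\ell$ such that every point whose subwords of length $2\ell+1$ lie in $\cF$ belongs to $Z_0$. Such an $\ell$ exists by compactness, because a finite subshift is an SFT. If we fixed $X_0$, put $\ell=1$.

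For a positive level $u$ of $\pi$, let $u^-$ be the largest of $0$ and the levels of $Z$ less than $u$. Choose a rational $\eps>0$ with $4\eps\le u-u^-$ for all such $u$, and an integer $D\ge4\omega+1$ with $2|\cA|\le e^{\eps D}$. By Lemma \ref{types} we can compute $L>\max\{M,2A,10\ell\}$ such that $4\log L\le\eps L$ and, for all $n\ge L/2$ and all positive levels $u$ of $\pi$:
\begin{enumerate}[label=(\Alph*)]
\item at most $e^{(u^-+\eps)n}$ words $v\in\cB_n(Z)$ have $c'(v)\le u^-$;
\item if $s$ is a type of $X$ compatible with $n$ and $c(s)=u$, then $\pi(s)$ contains at least $e^{(u-2\eps)n}$ primitive words of length $n$.
\end{enumerate}
Apply Lemma \ref{cuts} with these $\cF,\ell,L$. Compute $\rho\ge3DL$ such that $z_{[-\rho,\rho]}$ determines the cuts of $z$ in $[-3DL,3DL]$.

\emph{The algorithm.} For each block map with window $[-\rho,\rho]$, test whether it defines a code $\theta:Z\to X$ satisfying (a), (b) and (c) of Theorem \ref{perturb} with $t=0$ and $N=L$. These tests are effective. The shifts $Z(u)$ are sofic with computable presentations. Inclusion of sofic shifts, comparison of their entropies, and injectivity of a code on a sofic shift are decidable. Once (a) is known, (b) holds for all $n$ beyond a computable bound, and the other $n$ can be checked directly. If some map passes, Theorem \ref{perturb} gives an encoding. It remains to show that if there is an encoding $\psi$, with window $[-r,r]$ say, then some map passes.

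\emph{Stretching.} Call a cell short if its length is at most $DL$, and long otherwise. From each finite end of a long cell, remove an \emph{end piece} of length $\omega L$ and then a \emph{buffer} of length $\omega L$. What remains is the \emph{core}. Short cells and end pieces are called \emph{free}. For each word $v$ that can be carried by a free piece or a buffer, we choose a word $v^*\approx v$ of $Z$ with $|v^*|>\max\{2r,|v|\}$, as follows.
\begin{itemize}
\item For a buffer that follows a point of least period $n$, let $w$ be the prefix of $v$ of length $n$, and take $v^*=w^{j\omega}v$ with $j$ large. This is a longer stretch of the same periodic point.
\item For a free piece with $c'(v)=0$, write $v=w_1w_2w_3$ as in Lemma \ref{types}(iv), and take $v^*=w_1w_2^jw_3$ with $j$ large.
\item For a free piece with $c'(v)>0$, choose $v^*$ so that its image $\psi(v^*)$ under the block map satisfies $c(\psi(v^*))>c'(v)$.
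\end{itemize}
To see that the last choice is possible, note that $\pi\psi$ is an embedding. So the image of a word under $\pi\psi$ determines that word apart from boundedly many symbols at its ends. Hence, for large compatible $n$, the words of length $n$ in the type of $v$ have at least a constant times $e^{c'(v)n}$ images. Since $c'(v)$ is not a level of $\pi$, the words of $X$ of capacity at most $c'(v)$ have exponentially fewer images under $\pi$.

Given $z\in Z$, replace the word on each free piece and each buffer by its starred version. This gives a point $z^*\in Z$, defined up to a shift, in which each piece $I$ of $z$ corresponds to an interval $I^*$. On a free piece or buffer $I$, let $\theta(z)_I$ be a word of length $|I|$ with the same type as $\psi(z^*)_{I^*}$, depending only on this length and type. It exists by Lemma \ref{types}(ii) and (iv). On a core $I$ that follows $p$, let $\theta(z)_I=\psi(p)_I$. This equals $\psi(z^*)_{I^*}$, because the starred buffers continue $p$ for more than $r$ symbols.

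Corresponding pieces of $\theta(z)$ and $\psi(z^*)$ have the same type or are equal. So $\theta(z)\in X$, and $\theta(z)\in X_u$ if and only if $\psi(z^*)\in X_u$. Starred words are longer than $r$, so for a free piece or buffer $I$, the word $\psi(z^*)_{I^*}$ is determined by the words on $I$ and on the adjacent free pieces and buffers. Therefore $\theta$ is a code with window $[-\rho,\rho]$, whatever the value of $r$. On $P_L(Z)$ it agrees with $\psi$.

\emph{Hypothesis (c).} It suffices to show that $\theta(z)\in X_0$ implies $z\in P_L(Z)$. If $\theta(z)\in X_0$, then $\psi(z^*)\in X_0$, so every free piece of $z$ has $c'=0$.

Suppose first that we fixed $X_0$. Then $\psi(z^*)$ has period $M$, and so does $z^*$, since $\psi$ is injective. The point $z$ is obtained from $z^*$ by deleting blocks of lengths divisible by $M$. So $z$ has period $M<L$.

Suppose instead that we fixed $Z_0$, and that $z$ has a cut. Every long cell then has an end piece, which contains $\omega$ periods of the point $p$ that the cell follows. So $p\in Z_0$ by \eqref{percap}. By Lemma \ref{cuts}(ii) and (iii), all subwords of $z$ of length $2\ell+1$ lie in $\cF$. Thus $z\in Z_0\subset P_L(Z)$, and $z$ has no cut after all.

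\emph{Hypotheses (a) and (b).} Let $u$ be a positive level of $\pi$, and let $z\in Z(u)$ have least period $n\ge L$. Its cuts form a nonempty subset of $\Z/n\Z$ with gaps at least $L/2$. There are at most $L^{4n/L}\le e^{\eps n}$ such subsets. Every short cell of $z$ has $c'<u$, by the choice of the starred words, and so has $c'\le u^-$. By (A), a short cell of length $j$ carries one of at most $e^{(u^-+\eps)j}$ words. A long cell of length $j$ carries one of at most $|P_L(Z)|\le(2|\cA|)^L\le e^{\eps j}$ words. The lengths of the cells in one period add up to $n$, so
\[
q_n(Z(u))\le e^{(u^-+2\eps)n}\le e^{(u-2\eps)n}\qquad(n\ge L).
\]
With (B), this gives (b). The entropy of a sofic shift is the upper growth rate of its periodic point counts \cite[Section 4.3]{LM}, so it also gives (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
By Lemma \ref{sync}, $X_{h(Z)}$ is finite. So $X_0$ is finite, and since $h(\pi X_u)=u$ for every level $u$, the code $\pi$ has no level in $(0,h(Z)]$. All levels of $Z$ are at most $h(Z)$, so Theorem \ref{decide} applies.
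\end{proof}

The last proof adapts the parity argument by which Krieger's conditions are known to fail for the even shift; see \cite[Section 1]{MMW} and \cite[Example 3.1]{Bo}.

\begin{proof}[Proof of Proposition \ref{hard}]
Let $V$ be a mixing SFT, on an alphabet disjoint from that of $W$, with $h(V)>h(W)$ and no points of period at most $n$. For example, take two cycles of lengths $n+1$ and $n+2$ through a common vertex, and replace each edge by many parallel edges. Let $X$ consist of the sequences in which every run of $V$-symbols is allowed in $V$, every run of $W$-symbols is allowed in $W$, and every finite maximal run of $W$-symbols has length divisible by $2n$. Then $X$ is sofic and contains $V$ and $W$. It is mixing, since every word extends to one that begins and ends with $V$-symbols. Its points of period $n$ all lie in $W$.

If $Z$ is conjugate to $W$, it embeds in $X$. Conversely, let $\phi:Z\to X$ be an embedding, and let $v^\infty\in Z$ with $|v|=n$. Then $\phi(v^\infty)\in W$. Suppose that $\phi(Z)\not\subset W$. Since $Z$ is an irreducible SFT, there is a point $\cdots vvwvv\cdots$ in $Z$ whose image contains a $V$-symbol, and $\cdots vvwv^jwvv\cdots$ lies in $Z$ for all large $j$. For large $j$, the image of the latter point has a finite maximal run of $W$-symbols of length $jn+d$, with $d$ independent of $j$. This length cannot be divisible by $2n$ for two consecutive values of $j$. Hence $\phi(Z)\subset W$. A proper subshift of $W$ has smaller entropy, so $\phi(Z)=W$.
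\end{proof}

\end{document}
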